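\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{openproblem}[theorem]{Open Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\m}{\mathfrak m}
\newcommand{\eps}{\varepsilon}

\title{Covering the Punctured Boolean Cube with Multiplicities\\ in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sauermann and Wigderson (J.\ London Math.\ Soc., 2022) considered real polynomials that vanish to order at least $k$ at the nonzero points of $\{0,1\}^n$, and to order exactly $\ell\le k-2$ at the origin. They showed that the least possible degree is $n+2k-3$ when $n\ge 2k-3$. Menezes (2026) reached $n\ge k-1$ and left smaller dimensions open.

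We find the exact range of this formula: it holds if and only if $k-\ell\le n+1$. Beyond that point the least degree is $n+2k-4$, for all $k-\ell$ up to $\binom{n+1}2+2$. Both statements are instances of an explicit lower bound that holds for all $n,k,\ell$. The bound is also attained for every $n$ and every value of $k-\ell$, once $\ell\ge\binom{k-\ell}2$.

As applications, we (i) determine up to an additive $2$, for $n$ large and $k\le 2^{\sqrt n}$, the least degree at which $k$-fold vanishing off the origin stops forcing $k$-fold vanishing at the origin, and (ii) show that for fixed $n$ and $\ell=0$ the least degree grows like $\alpha_nk$, where $2-2^{1-n}\le\alpha_n<2$. We end with an example in which the lower bound is not attained.
\end{abstract}

\paragraph{Notations.} We write $[n]=\{1,\ldots,n\}$ and $z^S=\prod_{i\in S}z_i$. For a power series $f$, its homogeneous part of degree $d$ is $[f]_d$, which is zero for $d<0$. A \emph{form of degree $d$} is a homogeneous polynomial of degree $d$, or zero.

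\section{Introduction and overview}

All polynomials have real coefficients. The \textsf{multiplicity} of a polynomial $P$ at a point $a$ is the least degree of a monomial of $P(X+a)$. Let $n\ge1$ and $0\le\ell<k$ be integers. We call $P\in\R[X_1,\ldots,X_n]$ a \textsf{$(k,\ell)$-cover} if it has multiplicity at least $k$ at each nonzero point of $\{0,1\}^n$, and multiplicity exactly $\ell$ at the origin. Let $\delta_n(k,\ell)$ be the least degree of a $(k,\ell)$-cover.

\subsection{The covering problem and our results}

Alon and F\"uredi~\cite{AF} proved that $\delta_n(1,0)=n$. For higher multiplicities, the answer is known when the dimension is large.

\begin{theorem}[Sauermann and Wigderson~\cite{SW}]\label{thm:SW}
Let $k\ge2$. Then $\delta_n(k,k-1)=n+2k-2$. If $\ell\le k-2$ and $n\ge2k-3$, then $\delta_n(k,\ell)=n+2k-3$.
\end{theorem}

Menezes~\cite{M} recently treated the wider range $n\ge k-1$, over arbitrary fields. Some restriction on $n$ is necessary, since $\delta_1(k,\ell)=k+\ell$. The remaining dimensions are listed as an open direction in~\cite[Section 8]{M}.

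\begin{problem}\label{prob}
\begin{enumerate}[(a)]
\item For which $n,k,\ell$ is $\delta_n(k,\ell)=n+2k-3$?
\item What is $\delta_n(k,\ell)$ in smaller dimensions?
\end{enumerate}
\end{problem}

Our answers involve one increasing sequence and its inverse. For integers $r\ge0$ and $g\ge1$, let
\[
h_n(r)=\sum_{i=0}^r(r+1-i)\binom{n-1}{i},\qquad
\sigma_n(g)=\min\{r\ge0: g\le h_n(r)\}.
\]
The sequence begins
\[
h_n(0)=1,\qquad h_n(1)=n+1,\qquad h_n(2)=\binom{n+1}2+2.
\]
We also put $h_n(-1)=0$. Our main theorem has no restriction on the parameters.

\begin{theorem}\label{thm:lower}
For all $n\ge1$ and $0\le\ell<k$,
\[
\delta_n(k,\ell)\ge n+2k-2-\sigma_n(k-\ell).
\]
\end{theorem}

\begin{theorem}\label{thm:tight}
Let $s=\sigma_n(k-\ell)$ and $h=h_n(s-1)$, so that $h<k-\ell$. Equality holds in Theorem~\ref{thm:lower} in each of the following cases.
\begin{enumerate}[(a)]
\item $k-\ell\le\binom{n+1}2+2$.
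\item $\ell\ge\binom h2$.
\item $k-\ell\ge2h$ and $\ell\ge2nh$.
\item $n\le2$.
\end{enumerate}
\end{theorem}

Together with a construction that works for all $k-\ell\ge n+2$, this settles Problem~\ref{prob} (a).

\begin{corollary}\label{cor:range}
$\delta_n(k,\ell)=n+2k-3$ if and only if $2\le k-\ell\le n+1$.
\end{corollary}

For $\ell=0$, the exact degree is now known whenever $n\ge\sqrt{2k}$, in place of $n\ge k-1$. Table~\ref{tab} summarizes our progress on Problem~\ref{prob} (b). We do not solve that problem in full. In the last row of the table we have in general only bounds, and Section~\ref{sec:example} shows that Theorem~\ref{thm:lower} can be strict there.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}
\hline
$g=k-\ell$ & $\ell$ & $n+2k-2-\delta_n(k,\ell)$\\ \hline
$g=1$ & any & $0$\\ \hline
$2\le g\le n+1$ & any & $1$\\ \hline
$n+2\le g\le\binom{n+1}2+2$ & any & $2$\\ \hline
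any & $\ell\ge\binom g2$ & $\sigma_n(g)$\\ \hline
$g>\binom{n+1}2+2$ & any & between $2$ and $\sigma_n(g)$\\ \hline
\end{tabular}
\caption{\label{tab}The degree saved relative to $n+2k-2$.}
\end{table}

\subsection{Related work}

\begin{itemize}
\item Ball and Serra~\cite{BS} proved the bound $\delta_n(k,\ell)\ge n+k-1$, in every dimension, through their punctured Nullstellensatz.
\item Clifton and Huang~\cite{CH} studied $(k,0)$-covers that are products of affine linear polynomials, that is, covers by hyperplanes. For fixed $n$ and $k\to\infty$, they showed that the least number of hyperplanes is $(1+\frac12+\cdots+\frac1n+o(1))k$.
\item Ghosh, Kayal and Nandi~\cite{GKN} considered multiplicity covers in which a layer of the cube replaces the origin. Huang, Wang and Wang~\cite{HWW} extended Theorem~\ref{thm:SW} to the grids $\{0,\ldots,m\}^n$.
\end{itemize}

The closest works are~\cite{SW,M}. Reduction modulo products of the polynomials $X_i(X_i-1)$ is already used in~\cite{SW}. So are the Catalan numbers, which appear below, up to scaling, as the coefficients of $\sqrt{1-q}$. Our additional step is to recast the problem as a Hermite--Pad\'e approximation problem for products of square roots. The lower bound then comes from the classical fact that a general point of a curve is not an inflection point of a given linear system. We do not use the results of~\cite{SW,M}, so we also get a short new proof of Theorem~\ref{thm:SW}.

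\subsection{Other applications}

Let $\delta_n(k)=\min_{0\le\ell<k}\delta_n(k,\ell)$. This is the least degree at which multiplicity $k$ at the nonzero points of the cube fails to force multiplicity $k$ at the origin.

\begin{theorem}\label{thm:closure}
Let $k'=\lceil (k-1)/n\rceil+1$. For all $n,k\ge1$,
\[
n+2k-2-\sigma_n(k)\ \le\ \delta_n(k)\ \le\ n+2k-2-\sigma_n(k').
\]
If $n$ is sufficiently large and $k\le2^{\sqrt n}$, then the two bounds differ by at most $2$.
\end{theorem}

The second application is the polynomial counterpart of the asymptotic result of Clifton and Huang.

\begin{theorem}\label{thm:limit}
For every $n\ge1$, the limit $\alpha_n=\lim_{k\to\infty}\delta_n(k,0)/k$ exists, and
\[
2-2^{1-n}\le\alpha_n<2.
\]
\end{theorem}

\paragraph{Organization of the paper.} Section~\ref{sec:prelim} introduces local coordinates at the points of the cube. Section~\ref{sec:lower} contains the two main lemmas and the lower bound, and Section~\ref{sec:tight} the matching constructions. The applications are proved in Section~\ref{sec:appl}. Section~\ref{sec:example} gives the strict example and the questions that remain.

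\section{Preliminaries}\label{sec:prelim}

Put $z_i=1-2X_i$. The cube becomes $\{-1,1\}^n$ and the origin becomes $\mathbf 1=(1,\ldots,1)$. Degrees and multiplicities do not change. Let $q_i=1-z_i^2$ and $q=(q_1,\ldots,q_n)$.

\begin{fact}\label{fact:normal}
Every polynomial has a unique expression $P=\sum_{S\subseteq[n]}z^Sp_S(q)$ with polynomials $p_S$. Moreover,
\[
\deg P=\max_{S:\,p_S\ne0}\big(|S|+2\deg p_S\big),
\]
where $\deg p_S$ is the degree in the variables $q$.
\end{fact}
\begin{proof}
The part of highest degree of $z^Sq^\beta$ is $\pm z^Sz^{2\beta}$. Each monomial in $z$ arises in this way from exactly one pair $(S,\beta)$. Both claims follow by triangularity.
\end{proof}

Let $\m$ be the maximal ideal of $\R[[q]]$, and let
\[
w_i=(1-q_i)^{1/2}=\sum_{j\ge0}c_jq_i^j,\qquad c_j=(-1)^j\binom{1/2}{j}.
\]
Every $c_j$ is nonzero, and every $w_i$ is a unit. At a point $\eps\in\{-1,1\}^n$, the map $z\mapsto q$ has an invertible Jacobian, and its local inverse is $z_i=\eps_iw_i$. An invertible change of coordinates preserves multiplicities, so we have the following.

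\begin{fact}\label{fact:local}
The multiplicity of $P=\sum_Sz^Sp_S(q)$ at $\eps$ is the order of the power series
\[
P_\eps=\sum_{S\subseteq[n]}\eps^Sw^Sp_S\in\R[[q]].
\]
\end{fact}

For $s\ge0$, define the index set
\[
J_s=\{(T,a): T\subseteq[n],\ a\in\mathbb Z_{\ge0},\ |T|+2a<s\}.
\]
Then $|J_s|=h_n(s-1)$, because
\[
\sum_{r\ge0}|J_{r+1}|x^r=\frac{(1+x)^n}{(1-x^2)(1-x)}=\frac{(1+x)^{n-1}}{(1-x)^2}=\sum_{r\ge0}h_n(r)x^r.
\]
For $(T,a)\in J_s$, let
\[
f_{T,a}(q;t)=t^a\prod_{i\in T}(1-q_it)^{1/2}.
\]
For $j\ge0$, let $v_j\in\R[q]^{J_s}$ be the vector of the coefficients of $t^j$ in these series. Thus
\[
v_j(T,a)=[w^T]_{j-a},
\]
which is a form of degree $j-a$. The value of $s$ will always be clear from the context.

Finally, we need the Wronskian criterion for linear independence (see, for instance,~\cite{BD}), in the following form.

\begin{fact}\label{fact:wronskian}
Let $V$ be an $h$-dimensional space of real analytic functions on an open interval, where $h\ge1$. The Wronskian of a basis of $V$ is not identically zero. Hence there is a point at which no nonzero member of $V$ vanishes to order $h$ or more.
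\end{fact}

\section{The lower bound}\label{sec:lower}

\subsection{Two main lemmas}

The first lemma turns covers of low degree into linear relations among the vectors $v_j$.

\begin{lemma}[Relation Lemma]\label{lem:relation}
Let $s\ge0$, $0\le\ell<k$ and $g=k-\ell$. Then $\delta_n(k,\ell)\le n+2k-2-s$ if and only if there are $b_0,\ldots,b_{g-1}\in\R[q]$, with $b_j$ a form of degree $k-1-j$, such that
\begin{equation}\label{eq:relation}
\sum_{j=0}^{g-1}b_jv_j=0\quad\text{in }\R[q]^{J_s},\qquad b_{g-1}\ne0.
\end{equation}
\end{lemma}
\begin{proof}
If $u$ is a power series of order $\ell$ and $b_j=[u]_{k-1-j}$, then
\begin{equation}\label{eq:coefficient}
[uw^T]_{k-1-a}=\sum_{j=0}^{g-1}b_j\,[w^T]_{j-a}=\sum_{j=0}^{g-1}b_j\,v_j(T,a)
\qquad\text{for all }(T,a)\in J_s.
\end{equation}

Suppose that $P=\sum_Sz^Sp_S(q)$ is a $(k,\ell)$-cover of degree at most $n+2k-2-s$. By Fact~\ref{fact:local}, $P_\eps\in\m^k$ for $\eps\ne\mathbf1$. Orthogonality of the characters $\eps\mapsto\eps^S$ gives
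\[
w^Sp_S=2^{-n}\sum_\eps\eps^SP_\eps\equiv2^{-n}P_{\mathbf1}\pmod{\m^k}
\qquad\text{for every }S.
\]
Let $u=p_{[n]}$. Since $P_{\mathbf1}$ has order $\ell<k$ and the $w_i$ are units, $u$ has order $\ell$, and
\[
p_{[n]\setminus T}\equiv uw^T\pmod{\m^k}\qquad\text{for every }T.
\]
Now let $(T,a)\in J_s$. By Fact~\ref{fact:normal},
\[
\deg p_{[n]\setminus T}\le k-1-\frac{s-|T|}2<k-1-a.
\]
So $[uw^T]_{k-1-a}=0$. By~\eqref{eq:coefficient}, the forms $b_j=[u]_{k-1-j}$ satisfy~\eqref{eq:relation}, with $b_{g-1}=[u]_\ell\ne0$.

Conversely, suppose that~\eqref{eq:relation} holds. The polynomial $u=\sum_jb_j$ has order $\ell$. Define
\[
p_{[n]\setminus T}=\sum_{d=0}^{k-1}[uw^T]_d,\qquad P=\sum_Sz^Sp_S(q).
\]
Then $w^Sp_S\equiv uw^{[n]}$ modulo $\m^k$ for every $S$, and hence
\[
P_\eps\equiv uw^{[n]}\prod_{i=1}^n(1+\eps_i)\pmod{\m^k}.
\]
So $P$ is a $(k,\ell)$-cover. Suppose that $p_{[n]\setminus T}$ has a nonzero part of degree $k-1-a$, where $a\ge0$. By~\eqref{eq:relation} and~\eqref{eq:coefficient}, $(T,a)\notin J_s$, that is, $|T|+2a\ge s$. The corresponding term of $P$ has degree
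\[
n-|T|+2(k-1-a)\le n+2k-2-s.\qedhere
\]
\end{proof}

Since $J_0$ is empty, the lemma gives $\delta_n(k,\ell)\le n+2k-2$ in all cases. The second lemma shows that there are no short relations.

\begin{lemma}[Independence Lemma]\label{lem:independence}
Let $s\ge1$ and $h=|J_s|$. Then $\Delta=\det(v_0,\ldots,v_{h-1})$ is a nonzero polynomial.
\end{lemma}
\begin{proof}
Let $V_s$ be the span of the $h$ functions
\[
\tau^a\prod_{i\in T}(i-\tau)^{1/2},\qquad (T,a)\in J_s,
\]
on the interval $\tau<1$. We first check that these functions are linearly independent. Suppose that $\sum_TR_T(\tau)\prod_{i\in T}(i-\tau)^{1/2}=0$ for some polynomials $R_T$. Analytic continuation around the point $i$ negates $(i-\tau)^{1/2}$ and fixes the other square roots. So the identity remains true after multiplying the term of $T$ by $\eps^T$, for any $\eps\in\{-1,1\}^n$. Orthogonality of characters then gives $R_T=0$ for all $T$. Thus $\dim V_s=h$.

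By Fact~\ref{fact:wronskian}, there is $\tau_0<1$ at which no nonzero member of $V_s$ vanishes to order $h$ or more. Put $t=\tau-\tau_0$ and $\lambda_i=1/(i-\tau_0)$, so that
\[
(i-\tau)^{1/2}=(i-\tau_0)^{1/2}(1-\lambda_it)^{1/2}.
\]
For fixed $T$, the exponents $a$ with $(T,a)\in J_s$ form an initial segment of the nonnegative integers. Hence replacing $\tau^a$ by $t^a$ does not change the span, and the functions $f_{T,a}(\lambda;t)$ form a basis of $V_s$. By the choice of $\tau_0$, no nontrivial combination of them has its first $h$ Taylor coefficients at $t=0$ all equal to zero. This says that $\Delta(\lambda)\ne0$.
\end{proof}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $g=k-\ell$ and $s=\sigma_n(g)+1$. Then $g\le h_n(s-1)=|J_s|$. By Lemma~\ref{lem:independence}, the vectors $v_0,\ldots,v_{g-1}$ are linearly independent over $\R[q]$, so~\eqref{eq:relation} has no solution. Lemma~\ref{lem:relation} now gives $\delta_n(k,\ell)>n+2k-2-s$.
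\end{proof}

\section{Tight constructions}\label{sec:tight}

We begin with an explicit relation for $s=2$.

\begin{proposition}\label{prop:two}
If $k-\ell\ge n+2$, then $\delta_n(k,\ell)\le n+2k-4$.
\end{proposition}
\begin{proof}
Let $g=k-\ell$ and $s=2$. The set $J_2$ consists of $(\emptyset,0)$ and the pairs $(\{i\},0)$. We have $v_j(\{i\},0)=c_jq_i^j$, and $v_j(\emptyset,0)=0$ for $j\ge1$. Let $e_d$ be the elementary symmetric polynomial of degree $d$ in $q$. Set
\[
b_{g-1-d}=\frac{(-1)^d}{c_{g-1-d}}\,q_1^\ell e_d\qquad(0\le d\le n),
\]
and let the other $b_j$ be zero. The degrees are as required, and $b_{g-1}\ne0$. Since $g-1-n\ge1$, we have $b_0=0$, so the coordinate $(\emptyset,0)$ of $\sum_jb_jv_j$ vanishes. The coordinate $(\{i\},0)$ is
\[
q_1^\ell\sum_{d=0}^n(-1)^de_dq_i^{g-1-d}=q_1^\ell q_i^{g-1-n}\prod_{r=1}^n(q_i-q_r)=0.
\]
Now apply Lemma~\ref{lem:relation}.
\end{proof}

The next lemma shows that a saving in degree persists when $\ell$ or $k-\ell$ is increased and the other is kept fixed.

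\begin{lemma}\label{lem:monotone}
Both $\delta_n(k+1,\ell+1)$ and $\delta_n(k+1,\ell)$ are at most $\delta_n(k,\ell)+2$.
\end{lemma}
\begin{proof}
The first bound follows by multiplying a cover by $q_1$, which has multiplicity exactly $1$ at every point of the cube.

For the second, write $\delta_n(k,\ell)=n+2k-2-s$, and take a relation~\eqref{eq:relation}. Let $D=\sum_iq_i^2\,\partial/\partial q_i$. Direct differentiation gives
\[
(\partial_t-D)(1-q_it)^{1/2}=-\tfrac12q_i(1-q_it)^{1/2}.
\]
Therefore
\[
\partial_tf_{T,a}=Df_{T,a}-\frac12\Big(\sum_{i\in T}q_i\Big)f_{T,a}+af_{T,a-1},
\]
where the last term is absent if $a=0$. Comparing coefficients of $t^j$, we get $(j+1)v_{j+1}=(D+A)v_j$, for a matrix $A$ over $\R[q]$ that does not depend on $j$. Applying $D+A$ to~\eqref{eq:relation} yields
\[
\sum_{j=0}^{g}(Db_j+jb_{j-1})v_j=0,\qquad\text{where }b_{-1}=b_g=0.
\]
The coefficient of $v_j$ is a form of degree $k-j$, and that of $v_g$ is $gb_{g-1}\ne0$. Lemma~\ref{lem:relation} gives $\delta_n(k+1,\ell)\le n+2k-s$.
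\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Let $g=k-\ell$. We must show that $\delta_n(k,\ell)\le n+2k-2-s$. This is known for $s=0$, so assume $s\ge1$. Then $1\le h=|J_s|\le g-1$.
\begin{enumerate}[(a)]
\item Here $s\le2$. If $s=1$, then $v_j=0$ for $j\ge1$, so we may take $b_{g-1}=q_1^\ell$ and all other $b_j$ zero. If $s=2$, then $g\ge n+2$, and Proposition~\ref{prop:two} applies.

\item By Cramer's rule,
\[
\Delta v_{g-1}=\sum_{j=0}^{h-1}\Delta_jv_j,
\]
where $\Delta_j$ is the determinant obtained from $\Delta$ by replacing $v_j$ with $v_{g-1}$. The entry $v_j(T,a)$ is a form of degree $j-a$. So $\Delta$ is a form of degree
\[
d=\binom h2-\sum_{(T,a)\in J_s}a\le\ell,
\]
and $\Delta_j$ is a form of degree $d+g-1-j$. By Lemma~\ref{lem:independence}, $\Delta\ne0$. Multiplying by $q_1^{\ell-d}$ gives a relation~\eqref{eq:relation}.

\item Let $K=2nh$, and let $N(d)=\binom{d+n-1}{n-1}$ be the dimension of the space of forms of degree $d$. For $d\ge K-2h+1$ we have $d+n-1>2h(n-1)$, so
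\[
\frac{N(d-1)}{N(d)}=1-\frac{n-1}{d+n-1}\ge1-\frac1{2h}.
\]
Consider the equation $\sum_{j=0}^{2h-1}b_jv_j=0$, in unknown forms $b_j$ of degree $K-1-j$. Its coordinate $(T,a)$ is a form of degree $K-1-a$, so it imposes at most $hN(K-1)$ linear conditions. By Bernoulli's inequality, the number of unknown coefficients is
\[
\sum_{j=0}^{2h-1}N(K-1-j)\ge N(K-1)\sum_{j=0}^{2h-1}\Big(1-\frac j{2h}\Big)=\Big(h+\frac12\Big)N(K-1).
\]
Hence there is a nonzero solution. Let $g_0-1$ be the largest $j$ with $b_j\ne0$, and let $\ell_0=K-g_0$. Lemma~\ref{lem:relation} gives $\delta_n(K,\ell_0)\le n+2K-2-s$. Since $g_0\le2h\le g$ and $\ell_0<2nh\le\ell$, repeated use of Lemma~\ref{lem:monotone} finishes this case.

\item For $n=1$ we have $s=g-1$, and $X_1^\ell(X_1-1)^k$ has the required degree. For $n=2$ we have $h_2(r)=2r+1$ and $s=\lfloor g/2\rfloor$. The polynomial
\[
\big(X_1(X_1-1)\big)^\ell\big((X_1-1)(X_2-1)\big)^{\lceil g/2\rceil}(X_1+X_2-1)^{\lfloor g/2\rfloor}
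\]
is a $(k,\ell)$-cover of degree $2k-s$.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:range}]
By Theorem~\ref{thm:tight} (a), $\delta_n(k,\ell)$ equals $n+2k-2$ if $k-\ell=1$, and $n+2k-3$ if $2\le k-\ell\le n+1$. In all other cases it is at most $n+2k-4$, by Proposition~\ref{prop:two}.
\end{proof}

\section{Other applications}\label{sec:appl}

\subsection{When vanishing at the origin is forced}

\begin{proof}[Proof of Theorem~\ref{thm:closure}]
The lower bound follows from Theorem~\ref{thm:lower}, since $\sigma_n$ is nondecreasing.

For the upper bound, let $s=\sigma_n(k')$ and $h=|J_s|$. Then $h\le k'-1<(k-1+n)/n$. Consider the equation $\sum_{j=0}^{k-1}b_jv_j=0$, in unknown forms $b_j$ of degree $k-1-j$. It imposes at most $h\binom{k+n-2}{n-1}$ linear conditions on
\[
\binom{k+n-1}{n}=\frac{k-1+n}{n}\binom{k+n-2}{n-1}
\]
unknowns, so it has a nonzero solution. Let $j$ be the largest index with $b_j\ne0$, and apply Lemma~\ref{lem:relation} with $\ell=k-1-j$.

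Finally, let $n$ be large and $k\le2^{\sqrt n}$. For $r=\lfloor\sqrt n/2\rfloor-2$, we have $h_n(r)\ge\binom{n-1}r\ge n^{r/2}\ge k$. So $s\le\sigma_n(k)\le r$. For $0\le i\le s$,
\[
\binom{n-1}{i+2}\Big/\binom{n-1}{i}\ge\Big(\frac{n-2-r}{r+2}\Big)^2\ge(2\sqrt n-1)^2\ge n.
\]
Therefore
\[
h_n(s+2)\ge\sum_{i=0}^s(s+1-i)\binom{n-1}{i+2}\ge nh_n(s)\ge nk'\ge k,
\]
which gives $\sigma_n(k)\le s+2$.
\end{proof}

\subsection{Fixed dimension and large multiplicity}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
The product of a $(k_1,0)$-cover and a $(k_2,0)$-cover is a $(k_1+k_2,0)$-cover. So $\delta_n(k,0)$ is subadditive in $k$. By Fekete's lemma, $\alpha_n$ exists and equals $\inf_k\delta_n(k,0)/k$.

For $r\ge n-1$, we have $h_n(r)=2^{n-1}\big(r+1-\frac{n-1}2\big)$. Hence $\sigma_n(k)/k\to2^{1-n}$, and Theorem~\ref{thm:lower} gives $\alpha_n\ge2-2^{1-n}$.

For the upper bound, take $s=n$. The module $\R[q]^{J_s}$ is Noetherian. So there are $k\ge1$ and polynomials $B_j$ with
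\[
v_{k-1}=\sum_{j=0}^{k-2}B_jv_j.
\]
In the coordinate $(T,a)$, take the homogeneous part of degree $k-1-a$. This shows that the identity still holds when each $B_j$ is replaced by $[B_j]_{k-1-j}$. We obtain a relation~\eqref{eq:relation} with $\ell=0$ and $b_{k-1}=1$. By Lemma~\ref{lem:relation}, $\delta_n(k,0)\le2k-2$, and so $\alpha_n\le2-2/k<2$.
\end{proof}

\section{The remaining range}\label{sec:example}

Theorem~\ref{thm:tight} covers $n\le2$, and it covers $n=3$ for $k-\ell\le8$. Equality fails in the very next case, where Theorem~\ref{thm:lower} gives $\delta_3(9,0)\ge16$. The proof uses standard facts about compact Riemann surfaces (see~\cite{Mir}).

\begin{proposition}
$\delta_3(9,0)=17$.
\end{proposition}
\begin{proof}
The upper bound is Proposition~\ref{prop:two}. For the lower bound, take $s=3$, so that $|J_s|=8$.

Let $C$ be the compact Riemann surface of the field $\mathbb C(\tau,\sqrt{1-\tau},\sqrt{2-\tau},\sqrt{3-\tau})$. The map $\tau$ has degree $8$. It has $16$ ramification points, all of index $2$, with four above each of $1,2,3,\infty$. By the Riemann--Hurwitz formula, $C$ has genus $1$.

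Let $H$ be the sum of the four points above $\infty$. The eight functions spanning the space $V_3$ of Lemma~\ref{lem:independence} lie in $L(2H)$, and the proof of that lemma shows that they are independent over $\mathbb C$. By the Riemann--Roch theorem, they form a basis of $L(2H)$.

Multiplication by $8$ on a complex torus is a surjection of degree $64$. So there are $64$ points $p\in C$ for which $8p$ is linearly equivalent to $2H$. Choose one that is not a ramification point. Some member of $L(2H)$ vanishes to order exactly $8$ at $p$, and $t=\tau-\tau(p)$ is a local coordinate there. Put $\lambda_i=1/(i-\tau(p))$. As in Lemma~\ref{lem:independence}, this function can be written near $p$ as $\sum\gamma_{T,a}f_{T,a}(\lambda;t)$, for some $\gamma\in\mathbb C^{J_3}$. Thus
\[
\gamma\cdot v_j(\lambda)=0\quad(0\le j\le7),\qquad \gamma\cdot v_8(\lambda)\ne0.
\]
If $\delta_3(9,0)\le16$, then Lemma~\ref{lem:relation} gives $\sum_{j=0}^8b_jv_j=0$, with $b_8$ a nonzero constant. Evaluating at $\lambda$ and pairing with $\gamma$ gives a contradiction.
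\end{proof}

So for small $\ell$, the answer also depends on the special values of $q$ at which $\Delta$ vanishes. We leave the following questions.

\begin{openproblem}
\begin{enumerate}[(a)]
\item Determine $\delta_n(k,0)$ for $n\ge3$ and $k>\binom{n+1}2+2$. In particular, how large is the least $k$ with $\delta_n(k,0)\le n+2k-5$?
\item Determine $\alpha_n$ for $n\ge3$. Is $2-\alpha_n=2^{-(1+o(1))n}$?
\end{enumerate}
\end{openproblem}

\end{document}
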